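\documentclass[10pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{fullpage}
\usepackage[colorlinks=true,linkcolor=black,citecolor=black,urlcolor=black]{hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{propdef}{Proposition-Definition}
\newtheorem{remintro}[propdef]{Remark}
\newtheorem{remsintro}[propdef]{Remarks}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\s}[2]{\langle #1,#2\rangle}
\newcommand{\Ph}{\vec{\Phi}}
\newcommand{\Ps}{\vec{\Psi}}
\newcommand{\Th}{\vec{\Theta}}
\newcommand{\Hv}{\vec{H}}
\newcommand{\Lv}{\vec{L}}
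\newcommand{\Fv}{\vec{F}}
\newcommand{\Pv}{\vec{P}}
\newcommand{\Zv}{\vec{Z}}
\newcommand{\Xv}{\vec{X}}
\newcommand{\Av}{\vec{A}}
\newcommand{\Bv}{\vec{B}}
\newcommand{\Cv}{\vec{C}}
\newcommand{\nv}{\vec{n}}
\newcommand{\zb}{\bar{z}}
\newcommand{\En}{\mathscr{E}}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\ord}{\mathrm{ord}}
\renewcommand{\Re}{\mathrm{Re}\,}
\renewcommand{\Im}{\mathrm{Im}\,}

\title{The Optimal Bound on the Second Residue\\ of Weak Limits of Willmore Immersions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Suppose that a sequence of Willmore immersions into $\R^3$ develops a branch point of multiplicity $\theta_0$ and second residue $r$, and let $\En$ be the Willmore energy concentrating at this point. We prove that $r\leq \theta_0/2+\En/8\pi$. The same holds in $\R^n$ unless the leading coefficient of the mean curvature is isotropic, and this exception is necessary. For every admissible pair $(\theta_0,r)$, the resulting lower bound on $\En$ is attained on every closed Riemann surface. Hence the bound $r\leq\theta_0-2$ stated by Michelat and Rivi\`ere fails in every genus and codimension, whereas in $\R^3$ it improves to $r\leq(\theta_0-1)/2$ when no energy is lost. We also determine exactly which branched spheres in $\R^3$ are weak limits or bubbles of Willmore immersions.
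\end{abstract}

\tableofcontents

\section{Introduction}

Let $\Ph$ be an immersion of a closed surface $\Sigma$ into $\R^n$, with induced metric $g$ and mean curvature vector $\Hv$. Its Willmore energy is
\[
W(\Ph)=\int_{\Sigma}|\Hv|^2d\vol_g,
\]
and the critical points of $W$ are the Willmore immersions. Bernard and Rivi\`ere \cite{quanta} described how a sequence $\{\Ph_k\}_{k\in\N}$ of such immersions degenerates when the energy is bounded and the conformal class does not leave a compact set. Up to a subsequence, M\"obius transformations and diffeomorphisms, $\Ph_k$ converges smoothly outside a finite set to a branched Willmore immersion $\Ph_\infty$, called the \emph{weak limit}. The missing energy is carried by finitely many branched Willmore spheres, the \emph{bubbles}. Up to M\"obius transformations, they are limits of rescalings $\Ph_k(x_k+\rho_kz)$ with $\rho_k\to0$.

This article determines how singular the branch points created in this way can be. We extend the scalar product $\s{\cdot}{\cdot}$ bilinearly to $\C^n$, write $|v|^2=\s{v}{\bar v}$, and call $v$ \emph{isotropic} if $\s{v}{v}=0$. The following description of a branch point is due to Bernard and Rivi\`ere.

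\begin{propdef}[\cite{beriviere}]\label{defres}
Let $\Ph\in W^{2,2}\cap W^{1,\infty}(D^2,\R^n)$ be a smooth conformal Willmore immersion on $D^2\setminus\{0\}$, with metric $g=e^{2\lambda}|dz|^2$ and square-integrable second fundamental form $\vec{\mathbb I}$. There are an integer $\theta_0\geq1$, the \emph{multiplicity}, and an isotropic vector $\Av_0\neq0$ such that, as $z\to0$,
\begin{equation}\label{expphi}
\partial_z\Ph=\frac{\theta_0}{2}\Av_0z^{\theta_0-1}+o(|z|^{\theta_0-1}),\qquad e^{\lambda}|\vec{\mathbb I}|_g=o(|z|^{-1}).
\end{equation}
Moreover, either $\Hv=O(|\log|z||)$, in which case we set $r=0$, or there are an integer $1\leq r\leq\theta_0-1$ and $\Cv_0\in\C^n\setminus\{0\}$ such that
\begin{equation}\label{expH}
\Hv=\Re\bigg(\frac{\Cv_0}{z^r}\bigg)+o(|z|^{-r}).
\end{equation}
The integer $r$ is the \emph{second residue}. We call the branch point \emph{isotropic} if $r\geq1$ and $\s{\Cv_0}{\Cv_0}=0$. These notions are independent of the chart.
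\end{propdef}

\begin{remintro}\label{normal}
Insert \eqref{expphi} and \eqref{expH} in $\s{\Hv}{\partial_z\Ph}=0$. The coefficients of $z^{-r}$ and $\zb^{-r}$ must vanish separately, so $\Cv_0$ is orthogonal to $\Av_0$ and to its conjugate. If $n=3$, then $\Cv_0$ is a complex multiple of a real unit vector. Thus no branch point in $\R^3$ is isotropic.
\end{remintro}

Michelat and Rivi\`ere \cite[Theorem A]{MR} stated that $r\leq\theta_0-2$ at every point of multiplicity $\theta_0\geq2$ of a weak limit or a bubble, and they suggested that $r$ should in fact vanish. Marque \cite{marque} then constructed Willmore spheres in $\R^3$ whose limit has $(\theta_0,r)=(3,1)$ and whose bubble is the Enneper surface, for which $(\theta_0,r)=(3,2)$. So $r$ need not vanish, and the stated bound cannot hold for all bubbles. Marque also proved that $r\leq\theta_0-2$ for the weak limit in $\R^3$, provided a single minimal bubble forms at the branch point. To our knowledge this is the best bound established so far.

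Our main result bounds $r$ in terms of the energy lost at the branch point. It is local, and it assumes nothing about the bubbles.

\begin{mainthm}\label{ta}
Let $\Ph_k:D^2\to\R^n$ be smooth conformal Willmore immersions converging in $C^l_{\loc}(D^2\setminus\{0\})$, for all $l\in\N$, to a map $\Ph_\infty$ as in Proposition-Definition \ref{defres}. Let
\[
\En=\lim_{\rho\to0}\,\liminf_{k\to\infty}\int_{B(0,\rho)}|\Hv_k|^2d\vol_{g_k}.
\]
Assume that $n=3$, or more generally that the branch point of $\Ph_\infty$ is not isotropic. Then $2r\neq\theta_0$ and
\begin{equation}\label{main}
r\leq\frac{\theta_0}{2}+\frac{\En}{8\pi}.
\end{equation}
In particular, $r\leq\dfrac{\theta_0-1}{2}$ whenever $\En<4\pi$.
\end{mainthm}

\begin{remsintro}
\begin{enumerate}
\item[(1)] In the setting of \cite{quanta}, one can choose conformal charts for $\Ph_k$ that converge smoothly. Theorem \ref{ta} therefore applies at every branch point $p$ of the weak limit, and we write $\En(p)$ for the corresponding energy. For $n=3$ we obtain, with $t_+=\max\{t,0\}$,
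\[
\liminf_{k\to\infty}W(\Ph_k)\geq W(\Ph_\infty)+4\pi\sum_p\big(2r(p)-\theta_0(p)\big)_+ .
\]
\item[(2)] The theorem also applies to the branch points of a bubble, since they are limits of disks. The one exception is the point $z=\infty$ when $\Sigma$ has positive genus, for which we make no claim.
\item[(3)] If all bubbles at $p$ are minimal, the energy identity of \cite{quanta} gives $\En(p)=0$. Marque's bound $\theta_0-2$ is then replaced by $(\theta_0-1)/2$, whatever the number of bubbles.
\end{enumerate}
\end{remsintro}

In $\R^3$ the multiplicity of a limit is always odd (see \cite{laurain}, or Lemma \ref{parity}). The next theorem shows that this and Theorem \ref{ta} describe all the pairs $(\theta_0,r)$ that occur, together with the least energy each one requires.

\begin{mainthm}\label{tb}
Let $\Sigma$ be any closed Riemann surface, and let $\theta_0\geq2$ and $0\leq r\leq\theta_0-1$ be integers. In each case below, there are conformal Willmore immersions $\Ph_k:\Sigma\to\R^n$, with bounded energy and bounded images, whose weak limit has a branch point $p$ of multiplicity $\theta_0$ and second residue $r$ with the stated properties.
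\begin{enumerate}
\item[(1)] If $n=3$ and $\theta_0$ is odd, then $\En(p)=4\pi(2r-\theta_0)_+$.
\item[(2)] If $n\geq4$ and $2r\neq\theta_0$, then $p$ is not isotropic and $\En(p)=4\pi(2r-\theta_0)_+$.
\item[(3)] If $n\geq4$ and $r\geq1$, then $p$ is isotropic and $\En(p)=0$.
\end{enumerate}
\end{mainthm}

\begin{remintro}
Taking $r=\theta_0-1$, we see that \cite[Theorem A]{MR} fails for the weak limit itself, in every genus and codimension. In $\R^3$ its conclusion holds when $\En(p)<4\pi(\theta_0-2)$, and this threshold is optimal. A simple counterexample in $\R^4=\C^2$ is given by inversions of the conics $(1,z)/(z^2-\varepsilon^2)$. They are smooth Willmore spheres, and they converge to an inversion of $(z^{-2},z^{-1})$, for which $(\theta_0,r)=(2,1)$. In Step 2 of the proof of \cite[Theorem 4.1]{MR}, the identity that transfers the bound on $e^\lambda\Hv$ from the bubble to the neck omits a factor $\rho_k$.
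\end{remintro}

Following \cite{classification}, call a branched Willmore sphere \emph{variational} if, up to a M\"obius transformation, it is a weak limit or a bubble of a sequence as above. Such spheres in $\R^3$ are known to be inversions of minimal surfaces without flux (\cite{classification}; see also \cite{martino}). We show that parity is the only other obstruction.

\begin{mainthm}\label{tc}
A branched Willmore sphere $\Ps:S^2\to\R^3$ is variational if and only if it is an inversion of a complete branched minimal sphere with zero flux and all its multiplicities are odd. In this case $\Ps$ is a weak limit of smooth Willmore spheres with $\En(p)=4\pi(2r(p)-\theta_0(p))_+$ at every branch point $p$.
\end{mainthm}

Among the twelve families of non-planar minimal spheres with total curvature greater than $-12\pi$ (\cite{lopez}, tabulated in \cite[Figure 1]{MR}), five have no flux. All five are variational, including the two that \cite[Theorem B]{MR} excludes.

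\begin{center}
\begin{tabular}{|c|c|c|c|}
\hline
Minimal surface & Multiplicities of ends & Second residues & Least $\En$ at the branch point\\
\hline
Enneper & $3$ & $2$ & $4\pi$\\
L\'opez I & $5$ & $4$ & $12\pi$\\
L\'opez II & $5$ & $3$ & $4\pi$\\
L\'opez VIII and IX & $1,\ 3$ & $0,\ 1$ & $0$\\
\hline
\end{tabular}
\end{center}

The proof of Theorem \ref{ta} uses no estimate in neck regions. It starts from the divergence form of the Willmore equation found by Rivi\`ere \cite{riviere}. Let $\frac12e^{2\lambda}\Hv_0$ be the normal part of $\partial_z^2\Ph$. In the complex notation of \cite{classification,MR}, the equation reads
\begin{equation}\label{willmore}
d\,\Im(\vec J\,dz)=0,\qquad \vec J=\partial_z\Hv+|\Hv|^2\partial_z\Ph+2\s{\Hv}{\Hv_0}\,\partial_{\zb}\Ph .
\end{equation}
On a disk there is thus a map $\Lv$ with values in $\R^n$ such that $d\Lv=2\,\Im(\vec J\,dz)$, that is, $i\,\partial_z\Lv=\vec J$. The key point is a further conservation law, which is quadratic in $\Lv$.

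\begin{mainthm}\label{td}
Let $\Ph:D^2\to\R^n$ be a smooth conformal Willmore immersion, and let $\Fv=\Hv+i\Lv$. There is a smooth map $\Th:D^2\to\R^n$ such that
\begin{equation}\label{defTheta}
\partial_z\Th=\s{\Fv}{\Fv}\,\partial_z\Ph-2\s{\Fv}{\partial_z\Ph}\,\Fv .
\end{equation}
This map is weakly conformal, and wherever it is an immersion it has the same Willmore energy density as $\Ph$.
\end{mainthm}

At a non-isotropic branch point, the limit of the maps $\Th_k$ behaves like $z^{\theta_0-2r}$. If $2r>\theta_0$, smooth disks therefore converge to an end of multiplicity $2r-\theta_0$. By the Li--Yau inequality \cite{liyau}, this costs the energy $4\pi(2r-\theta_0)$.

The idea comes from quaternionic surface theory. For $n=3$, the map $\Th$ is a spin transform \cite{KPP} of $\Ph$ by its B\"acklund transform \cite[Section 9]{BFLPP}, and the energy bound is in the spirit of the Pl\"ucker formula of \cite{FLPP}. The examples rely on Bryant's description of minimal surfaces as null curves in a quadric \cite{bryant,bryant2}, and on the control of periods by Runge approximation, as in \cite{AF}.

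\section{A conformal map associated with a Willmore disk}\label{sec2}

From now on, the subscripts $z$ and $\zb$ denote derivatives. A conformal immersion satisfies
\[
\s{\Ph_z}{\Ph_z}=0,\qquad \s{\Ph_z}{\Ph_{\zb}}=\tfrac12e^{2\lambda},\qquad \Ph_{z\zb}=\tfrac12e^{2\lambda}\Hv .
\]
Conjugating the identity $\Hv_z-i\Lv_z=\Hv_z-\vec J$, we get
\begin{equation}\label{dbarF}
\Fv_{\zb}=-|\Hv|^2\Ph_{\zb}-\beta\,\Ph_z,\qquad \beta=2\,\overline{\s{\Hv}{\Hv_0}} .
\end{equation}

\begin{proof}[Proof of Theorem \ref{td}]
Set
\[
\sigma=\s{\Fv}{\Fv}=|\Hv|^2-|\Lv|^2+2i\s{\Hv}{\Lv},\qquad b=\s{\Lv}{\Ph_z}.
\]
Since $\Hv$ is normal, $\s{\Fv}{\Ph_z}=ib$ and $\s{\Fv}{\Ph_{\zb}}=i\bar b$. The right-hand side of \eqref{defTheta} is $\Pv=\sigma\Ph_z-2ib\Fv$.

\textbf{Step 1. Conformality.} We have
\begin{equation}\label{null}
\s{\Pv}{\Pv}=-4ib\,\sigma\s{\Fv}{\Ph_z}-4b^2\sigma=0 .
\end{equation}

\textbf{Step 2. Integrability.} By \eqref{dbarF},
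\begin{align*}
\sigma_{\zb}&=2\s{\Fv}{\Fv_{\zb}}=-2i|\Hv|^2\bar b-2i\beta b,\\
i\,b_{\zb}&=\s{\Fv_{\zb}}{\Ph_z}+\s{\Fv}{\Ph_{z\zb}}=\tfrac i2e^{2\lambda}\s{\Hv}{\Lv}.
\end{align*}
Therefore
\[
\Pv_{\zb}=\big(-2i|\Hv|^2\bar b-2i\beta b\big)\Ph_z+\tfrac12e^{2\lambda}\sigma\Hv-ie^{2\lambda}\s{\Hv}{\Lv}\Fv+2ib\big(|\Hv|^2\Ph_{\zb}+\beta\Ph_z\big).
\]
The terms containing $\beta$ cancel, and so do the imaginary multiples of $\Hv$. We are left with
\begin{equation}\label{dbarP}
\Pv_{\zb}=2|\Hv|^2\,\vec T+\tfrac12e^{2\lambda}\vec U,\qquad
\vec T=i\big(b\,\Ph_{\zb}-\bar b\,\Ph_z\big),\qquad
\vec U=\big(|\Hv|^2-|\Lv|^2\big)\Hv+2\s{\Hv}{\Lv}\Lv .
\end{equation}
Both $\vec T$ and $\vec U$ are real. Hence the form $2\,\Re(\Pv dz)$ is closed, and we let $\Th$ be a primitive of it.

\textbf{Step 3. The energy density.} The vector $\vec T$ is tangent and $\s{\vec T}{\Lv}=i(b\bar b-\bar bb)=0$, so $\s{\vec T}{\vec U}=0$. Moreover $|\vec T|^2=e^{2\lambda}|b|^2$, and
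\[
|\vec U|^2=\big(|\Hv|^2-|\Lv|^2\big)^2|\Hv|^2+4\s{\Hv}{\Lv}^2|\Hv|^2=|\sigma|^2|\Hv|^2 .
\]
Thus $|\Pv_{\zb}|^2=4e^{2\lambda}|b|^2|\Hv|^4+\frac14e^{4\lambda}|\sigma|^2|\Hv|^2$. On the other hand,
\[
|\Pv|^2=\tfrac12e^{2\lambda}|\sigma|^2+4|b|^2\big(|\Hv|^2+|\Lv|^2+\Re\sigma\big)=\tfrac12e^{2\lambda}|\sigma|^2+8|b|^2|\Hv|^2 .
\]
Comparing the two expressions gives
\begin{equation}\label{density}
|\Th_{z\zb}|^2=\tfrac12e^{2\lambda}|\Hv|^2\,|\Th_z|^2 .
\end{equation}
Where $\Th_z\neq0$, the Willmore energy density of $\Th$ is $2|\Th_{z\zb}|^2/|\Th_z|^2=e^{2\lambda}|\Hv|^2$.
\end{proof}

We use the Li--Yau inequality in a pointwise form, which is unaffected by the zeros of $\Th_z$.

\begin{lemma}\label{LY}
On $D^2$ we have $\Delta\log(1+|\Th|^2)\geq-e^{2\lambda}|\Hv|^2$.
\end{lemma}

\begin{proof}
Let $R=1+|\Th|^2$ and $w=e^{2\lambda}|\Hv|^2$. Then
\[
\tfrac14\Delta\log R=\frac{2|\Th_z|^2+2\s{\Th}{\Th_{z\zb}}}{R}-\frac{4|\s{\Th}{\Th_z}|^2}{R^2}.
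\]
Where $\Th_z=0$, this vanishes by \eqref{density}. Elsewhere, split $\Th=\Th^\top+\Th^\perp$ along the tangent plane of $\Th$. By \eqref{null}, we have $|\s{\Th}{\Th_z}|^2=\frac12|\Th^\top|^2|\Th_z|^2$, and $\Th_{z\zb}$ is normal. With $t=|\Th_z||\Th^\perp|/R$, identity \eqref{density} gives
\[
\tfrac14\Delta\log R=\frac{2|\Th_z|^2(1+|\Th^\perp|^2)}{R^2}+\frac{2\s{\Th^\perp}{\Th_{z\zb}}}{R}\geq2t^2-\sqrt{2w}\,t\geq-\frac w4 .\qedhere
\]
\end{proof}

\section{Energy concentration at a branch point}\label{sec3}

\begin{proof}[Proof of Theorem \ref{ta}]
There is nothing to prove if $r=0$. Assume that $r\geq1$ and $\s{\Cv_0}{\Cv_0}\neq0$, and let $s=2r-\theta_0$. We write $\Ph$ for $\Ph_\infty$.

\textbf{Step 1. Passage to the limit.} Let $\Lv_k$ and $\Th_k$ be the maps associated with $\Ph_k$ in Section \ref{sec2}, normalised to vanish at $z=\frac12$. The forms $d\Lv_k$ converge smoothly on compact subsets of $D^2\setminus\{0\}$, hence so do the maps $\Lv_k$. The same argument then applies to $\Th_k$. The limits $\Lv$ and $\Th$ are single-valued on $D^2\setminus\{0\}$. There they satisfy \eqref{defTheta} and \eqref{dbarF}, with $\Fv=\Hv+i\Lv$.

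\textbf{Step 2. Expansion of $\Fv$ and $\Th_z$.} Let $\vec G=\Fv-\Cv_0z^{-r}$. By \eqref{expphi}, \eqref{expH} and \eqref{dbarF},
\[
\Re\vec G=o(|z|^{-r}),\qquad |\vec G_{\zb}|\leq C|\Hv|\,e^\lambda|\vec{\mathbb I}|_g=o(|z|^{-r-1}).
\]
Let $\Omega_\rho=\{\rho/4<|z|<2\rho\}$, and let $\vec G_\rho$ be the Cauchy transform of $\mathbf 1_{\Omega_\rho}\vec G_{\zb}$. Then $\sup|\vec G_\rho|=o(\rho^{-r})$. The map $\vec G-\vec G_\rho$ is holomorphic on $\Omega_\rho$ and its real part is $o(\rho^{-r})$. By the interior gradient estimate for harmonic functions, its derivative is $o(\rho^{-r-1})$ on $\{\rho/2\leq|z|\leq\rho\}$. So the oscillation of $\vec G$ on this annulus is $o(\rho^{-r})$. Since $r\geq1$, summing over dyadic annuli yields
\[
\Fv=\Cv_0z^{-r}+o(|z|^{-r}).
\]
By Remark \ref{normal}, $\s{\Fv}{\Ph_z}=o(|z|^{\theta_0-1-r})$. Thus \eqref{defTheta} becomes
\begin{equation}\label{expTheta}
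\Th_z=\tfrac12\Bv z^{-s-1}+o(|z|^{-s-1}),\qquad \Bv=\theta_0\s{\Cv_0}{\Cv_0}\Av_0 .
\end{equation}
The vector $\Bv$ is non-zero and isotropic, so its real and imaginary parts are orthogonal and have the same non-zero length.

\textbf{Step 3. The case $s=0$ is impossible.} If $s=0$, then as $\rho\to0$,
\[
0=\int_{\partial B(0,\rho)}d\Th=2\,\Re\int_{\partial B(0,\rho)}\Th_z\,dz\longrightarrow-2\pi\,\Im\Bv\neq0 .
\]
Hence $2r\neq\theta_0$.

\textbf{Step 4. Conclusion.} If $s<0$, then \eqref{main} is trivial, so let $s\geq1$. Write $\rho=|z|$. Integrating \eqref{expTheta} along rays, we find
\[
\rho\,\partial_\rho\Th=\Re(\Bv z^{-s})+o(\rho^{-s}),\qquad \Th=-\frac1s\,\Re(\Bv z^{-s})+o(\rho^{-s}).
\]
Since $|\Re(\Bv z^{-s})|^2=\frac12|\Bv|^2\rho^{-2s}$, it follows that $\rho\,\partial_\rho\log(1+|\Th|^2)\to-2s$ uniformly as $\rho\to0$. Now apply Lemma \ref{LY} to $\Th_k$, which is smooth on the whole disk:
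\[
\int_{B(0,\rho)}|\Hv_k|^2d\vol_{g_k}\geq-\int_{\partial B(0,\rho)}\partial_\rho\log(1+|\Th_k|^2)\,d\mathscr H^1 .
\]
Letting first $k\to\infty$ and then $\rho\to0$, we obtain $\En\geq4\pi s$, which is \eqref{main}. Finally, if $\En<4\pi$, then $s<1$ and $s\neq0$, so $2r\leq\theta_0-1$.
\end{proof}

We also record the known parity obstruction. Let $\mathscr N$ be the set of non-zero isotropic vectors of $\C^3$.

\begin{lemma}\label{parity}
Let $B$ be a closed disk, and let $v:B\to\mathscr N$ and $f:\partial B\to\C\setminus\{0\}$ be continuous. The loop $fv|_{\partial B}$ is contractible in $\mathscr N$ if and only if $f$ has even winding number. In particular, if $n=3$ in Theorem \ref{ta}, then $\theta_0$ is odd.
\end{lemma}

\begin{proof}
The map $(a,b)\mapsto(a^2-b^2,\,i(a^2+b^2),\,2ab)$ is the universal cover $\C^2\setminus\{0\}\to\mathscr N$, and $v$ lifts to it. So $fv$ lifts to a closed loop exactly when $f$ has a continuous square root. In Theorem \ref{ta}, the loop $\partial_z\Ph_\infty|_{\partial B(0,1/2)}$ is a uniform limit of contractible loops, hence is contractible. By \eqref{expphi}, the map $z^{1-\theta_0}\partial_z\Ph_\infty$ extends continuously to the disk with values in $\mathscr N$. Thus $\theta_0-1$ is even.
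\end{proof}

\section{Desingularisation of null curves}\label{sec4}

Let $\Sigma$ be a closed Riemann surface. A \emph{null curve} is a non-constant meromorphic map $\Zv:\Sigma\to\C^n$ with $\s{d\Zv}{d\Zv}=0$. The maps $\Xv=\Re\Zv$ are the complete branched minimal surfaces of finite total curvature whose flux vanishes along every closed curve. We call $\Zv$ \emph{planar} if $d\Zv$ has constant direction. Let $\ord_p\,d\Zv$ be the least order at $p$ of the components of $d\Zv$.

Let $\iota_a(x)=(x-a)/|x-a|^2$. If $a$ is not in the image of $\Xv$, then $\iota_a\circ\Xv$ extends to a branched Willmore immersion of $\Sigma$, of multiplicity $|\ord_p\,d\Zv+1|$ at $p$. We call $\Zv$ \emph{odd} if all these multiplicities are odd. If $\Zv$ has only simple poles and $d\Zv$ has no zero, then $\iota_a\circ\Xv$ is a smooth Willmore immersion (\cite{bryant}; see the Appendix).

Let $Q^n\subset\C\mathbb P^{n+1}$ be the quadric defined by the form $\mathfrak q(u_0,u,u_\infty)=\s uu-u_0u_\infty$. A null curve extends to a holomorphic map
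\[
\widehat Z=[1:\Zv:\s{\Zv}{\Zv}]:\Sigma\to Q^n .
\]
Let $m(p)\geq0$ be the order of the pole of $\Zv$ at $p$. Let $N(p)$ be the order of vanishing of $u_0$ along $\widehat Z$, which is the larger of $m(p)$ and the order of the pole of $\s\Zv\Zv$. At a simple pole the residue of $\Zv$ is isotropic, so $N(p)=1$ and $\widehat Z$ is an immersion at $p$.

\begin{lemma}\label{residue}
Let $p$ be a pole of $\Zv$ of order $\theta_0$, with leading coefficient $\Av$. Let $\vec V$ be the component of $\Zv$ orthogonal to $\Av$ and to its conjugate, and let $s\geq0$ be the order of the pole of $\vec V$ at $p$. Then the second residue of $\iota_a\circ\Xv$ at $p$ is $r=s$. If $s\geq1$, then $\Cv_0$ is a multiple of the leading coefficient $\Bv$ of $\vec V$. Moreover,
\[
N(p)\leq\max\{\theta_0,2r\}.
\]
\end{lemma}

\begin{proof}
The vector $\Av$ is isotropic and $s<\theta_0$. In a suitable chart, $\Zv=z^{-\theta_0}\Av+\alpha\overline{\Av}+\vec V$ with $\alpha$ meromorphic. The null condition reads
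\[
2\theta_0|\Av|^2z^{-\theta_0-1}\alpha'=\s{\vec V'}{\vec V'} .
\]
So $\alpha$ has a pole of order at most $(2s-\theta_0)_+$. Hence $\s\Zv\Zv=2|\Av|^2z^{-\theta_0}\alpha+\s{\vec V}{\vec V}$ has a pole of order at most $\max\{\theta_0,2s\}$.

The vector $\Re(z\Zv')$ is tangent to $\Xv$. Therefore $\Xv-a$ has the same normal part as
\[
\vec Y=\Re\Big(\Zv+\frac z{\theta_0}\Zv'\Big)-a .
\]
If $s=0$, then $\vec Y$ is bounded, so $r=0$ by \eqref{invH}. If $s\geq1$, then $(2s-\theta_0)_+<s$, and
\[
\vec Y=\Big(1-\frac s{\theta_0}\Big)\Re(\Bv z^{-s})+o(|z|^{-s}).
\]
As $z\to0$, both the tangent plane of $\Xv$ and the direction of $\Xv-a$ approach the plane spanned by $\Re\Av$ and $\Im\Av$, which is orthogonal to $\Bv$. By \eqref{invH}, the mean curvature of $\iota_a\circ\Xv$ is therefore $2\vec Y+o(|z|^{-s})$.
\end{proof}

The connected group $G=SO(\mathfrak q)$ acts transitively on $Q^n$. It preserves null curves, because the null condition means $\mathfrak q(U')=0$ for the local lifts $U$ of $\widehat Z$. We need two classical facts.
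\begin{enumerate}
\item[(K)] If $f:\Sigma\to Q^n$ is holomorphic, then for $\gamma$ in a dense subset of $G$, the coordinate $u_0$ has only simple zeros along $\gamma\circ f$. This is Kleiman's transversality theorem \cite{kleiman}, applied to the smooth part and to the vertex of the cone $Q^n\cap\{u_0=0\}$.
\item[(R)] Let $K\subset\Sigma\setminus\{q\}$ be compact, with empty interior and connected complement. Then every continuous function on $K$ is a uniform limit of meromorphic functions on $\Sigma$ that are holomorphic outside $q$ (\cite{bishop,royden}).
\end{enumerate}

\begin{theorem}\label{desing}
Let $\Zv:\Sigma\to\C^n$ be a null curve. Assume one of the following:
\begin{enumerate}
\item[(i)] $n=3$, the curve $\Zv$ is odd, and either $\Zv$ is non-planar or $\Sigma=S^2$;
\item[(ii)] $n=4$ and $\Zv$ is non-planar.
\end{enumerate}
Then for all but finitely many $q\in\Sigma$, there are null curves $\Zv_k$ such that $\widehat Z_k\to\widehat Z$ locally uniformly on $\Sigma\setminus\{q\}$, the poles of $\Zv_k$ are simple and bounded in number, and $d\Zv_k$ has no zero.
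\end{theorem}

\begin{proof}
\textbf{Step 1. Reduction to simple poles.} By (K), there is $\gamma_0\in G$, as close to the identity as we wish, such that $\gamma_0\widehat Z$ is the extension of a null curve $\Zv^0$ with simple poles. If $\Zv$ is non-planar, so is $\Zv^0$.

In case (i), $\Zv^0$ is also odd. To see this, take disjoint small disks centred at the poles and zeros of $d\Zv$. The zeros of $d\Zv^0$ are the points where $\widehat Z$ is not an immersion, so they lie among the centres. On the boundary of each disk, the loop $\partial_z\Zv^0$ is close to $\partial_z\Zv$, hence contractible in $\mathscr N$. By Lemma \ref{parity}, the orders of $d\Zv^0$ in the disk have an even sum. Each pole has order $-2$, so the order at the centre is even.

It now suffices to find null curves $\Zv_k^0$ whose extensions are immersions of bounded degree and converge to $\gamma_0\widehat Z$ locally uniformly outside $q$. Indeed, we then apply $\gamma_k\gamma_0^{-1}$ to them, with $\gamma_k\to\mathrm{id}$ given by (K). So we assume from now on that $\Zv$ has simple poles.

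\textbf{Step 2. Perturbation of the Weierstrass data.} Choose complex linear coordinates in which $\s\Zv\Zv=Z_1Z_4-Z_2Z_3$, with $Z_2=Z_3$ if $n=3$. Any non-zero isotropic linear form can serve as $Z_1$, so we can arrange that every pole of $\Zv$ is a pole of $Z_1$. Then
\[
d\Zv=(1,\,g_1,\,g_2,\,g_1g_2)\,\omega,\qquad\omega=dZ_1,
\]
where $g_1$ and $g_2$ are holomorphic outside the zeros of $\omega$, and $g_1=g_2$ if $n=3$. If $\Zv$ is non-planar, we may assume that $g_2$ is not constant. Let $q$ be any point that is neither a zero nor a pole of $\omega$, and such that $dg_2(q)\neq0$ when $g_2$ is not constant.

Let $x$ be a zero of $\omega$ of order $l_x$, and let $j_x\geq0$ be the order of the pole of $g_2$ at $x$. Put
\[
\delta=1,\quad\kappa_x=l_x/2\quad\text{if }n=3,\qquad\qquad\delta=0,\quad\kappa_x=l_x-j_x\quad\text{if }n=4 .
\]
For $n=3$, the order $\ord_x\,d\Zv=l_x-2j_x$ is even, so $\kappa_x$ is an integer. In both cases $d\Zv$ is holomorphic at $x$. Hence $\kappa_x\geq0$, and the pole of $g_1$ at $x$ has order at most $\kappa_x$.

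Let $\mathscr V$ be the space of meromorphic functions $\eta$ on $\Sigma$ that
\begin{itemize}
\item are holomorphic outside $q$ and the zeros of $\omega$,
\item have a pole of order at most $\kappa_x$ at each zero $x$ of $\omega$,
\item vanish to second order at the poles of $\omega$.
\end{itemize}
For $\eta\in\mathscr V$, define the isotropic form
\[
\varphi_\eta=\big(1,\ g_1+\eta,\ g_2+\delta\eta,\ (g_1+\eta)(g_2+\delta\eta)\big)\,\omega .
\]
By the choice of $\mathscr V$, the difference
\[
\varphi_\eta-d\Zv=\big(0,\ \eta,\ \delta\eta,\ (1+\delta)g_2\eta+\delta\eta^2\big)\,\omega
\]
is holomorphic on $\Sigma\setminus\{q\}$.

Fix a chart at each zero $x$ of $\omega$, and let $e_x(\cdot)$ denote the coefficient of $z^{-\kappa_x}$. If $e_x(g_1+\eta)\neq0$, then $\varphi_\eta(x)\neq0$. Indeed, the fourth component has order $0$ at $x$ when $n=3$ or $j_x>0$, and the second component has order $0$ otherwise.

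\textbf{Step 3. The period problem.} Let $\mathfrak g$ be the genus of $\Sigma$. Take smooth loops $c_1,\dots,c_{2\mathfrak g}$ that generate $H_1(\Sigma\setminus\{q\})$, meet only at a base point, have connected complement, and avoid the zeros and poles of $\omega$. Define
\[
\Pi(\eta)=\bigg(\Big(\int_{c_i}\eta\,\omega\Big)_i,\ \Big(\int_{c_i}\big((1+\delta)g_2\eta+\delta\eta^2\big)\omega\Big)_i,\ \big(e_x(\eta)\big)_x\bigg).
\]
We claim that the linear part of $\Pi$ is surjective. Suppose that constants $a_i,b_i,d_x$ satisfy
\[
\sum_i\int_{c_i}(a_i+b_ig_2)\,\eta\,\omega+\sum_xd_x\,e_x(\eta)=0\qquad\text{for all }\eta\in\mathscr V .
\]
Take $\eta=f\eta_0$, where $\eta_0\in\mathscr V$ is fixed and $f$ is meromorphic with no pole outside $q$. Apply (R) to the union of the loops and the zeros of $\omega$. We find that $(a_i+b_ig_2)\eta_0\,\omega=0$ along $c_i$, and that $d_xe_x(\eta_0)=0$. By the Riemann--Roch theorem, $\mathscr V\neq0$ and no $e_x$ vanishes identically on $\mathscr V$. Hence $d_x=0$ and $a_i+b_ig_2\equiv0$. If there is any loop, then $g_2$ is not constant, so $a_i=b_i=0$. This proves the claim.

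The restriction of $\Pi$ to some finite-dimensional subspace $\mathscr V_0\subset\mathscr V$ is therefore a submersion at $0$. For large $k$ we get $\eta_k\in\mathscr V_0$, with $\eta_k\to0$, such that all the periods in $\Pi(\eta_k)$ vanish and $e_x(\eta_k)=1/k$ for all $x$. In particular $e_x(g_1+\eta_k)\neq0$ for large $k$.

Thus $\varphi_{\eta_k}=d\Zv_k^0$ for a null curve $\Zv_k^0$, which we normalise so that $\Zv_k^0-\Zv\to0$ locally uniformly on $\Sigma\setminus\{q\}$. Outside $q$, the poles of $\Zv_k^0$ are the simple poles of $\Zv$, and $d\Zv_k^0$ has no zero. So $\widehat Z_k^0$ is an immersion on $\Sigma\setminus\{q\}$, where it converges locally uniformly to $\widehat Z$. Its degree is bounded because $\mathscr V_0$ has finite dimension.

\textbf{Step 4. The curve is immersed at $q$.} Fix $k$, and write $Z_1,\dots,Z_4$ for the components of $\Zv_k^0$. Translations and linear isometries extend to automorphisms of $Q^n$, so we may use them freely. We may thus assume that $w=Z_1$ is a chart centred at $q$. If $g_1+\eta_k$ is holomorphic at $q$, there is nothing to prove. Otherwise $g_1+\eta_k=cw^{-j}(1+O(w))$ with $c\neq0$, and $j\geq2$ because $dZ_2$ has no residue.

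If $n=3$, then to leading order
\[
Z_2\sim\frac{c\,w^{1-j}}{1-j},\qquad Z_4\sim\frac{c^2w^{1-2j}}{1-2j},\qquad Z_1Z_4-Z_2^2\sim\frac{c^2j^2\,w^{2-2j}}{(1-2j)(1-j)^2}.
\]
Among the homogeneous coordinates of $\widehat Z_k^0$, the one with the highest pole is $Z_4$. The affine coordinate $(Z_1Z_4-Z_2^2)/Z_4$ has a simple zero at $q$.

If $n=4$, apply the isometry $(Z_3,Z_4)\mapsto(Z_3-g_2(q)Z_1,\,Z_4-g_2(q)Z_2)$ and a translation. We may then assume that $g_2$ has a simple zero at $q$ and that $Z_3=O(w^2)$. Now $dZ_4$ has a pole of order exactly $j-1$ and no residue, so $j\geq3$. The functions $Z_2$ and $Z_4$ have poles of orders $j-1$ and $j-2$, while $Z_1Z_4-Z_2Z_3=O(w^{3-j})$. Hence $Z_4/Z_2$ is an affine coordinate with a simple zero at $q$.

In both cases $\widehat Z_k^0$ is an immersion at $q$, which completes the proof.
\end{proof}

\begin{cor}\label{approx}
Let $\Zv$, $q$ and $\Zv_k$ be as in Theorem \ref{desing}, and let $a$ lie outside the image of $\Xv=\Re\Zv$. Then $\iota_a\circ\Xv$ is the smooth limit, outside a finite set, of conformal Willmore immersions $\Ph_k:\Sigma\to\R^n$ of bounded energy. At every $p\neq q$,
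\begin{equation}\label{loss}
\En(p)=4\pi\big(N(p)-m(p)\big)\leq4\pi\big(2r(p)-\theta_0(p)\big)_+ .
\end{equation}
After passing to a subsequence, the images of $\Ph_k$ are uniformly bounded for almost every choice of $a$.
\end{cor}

\begin{proof}
Let $\Xv_k=\Re\Zv_k$. Choose $a_k\to a$ outside the image of $\Xv_k$, and set $\Ph_k=\iota_{a_k}\circ\Xv_k$. These are smooth Willmore immersions, and they converge smoothly outside $q$ and the poles of $\Zv$. By \eqref{invW}, $W(\Ph_k)$ is $4\pi$ times the number of poles of $\Zv_k$, hence is bounded.

Let $B$ be a small disk centred at $p\neq q$. By Hurwitz's theorem, $\Zv_k$ has exactly $N(p)$ poles in $B$ for large $k$. Apply \eqref{invW} on $B$ to $\Xv_k$ and to $\Xv$. The boundary terms converge, so
\[
\lim_{k\to\infty}\int_B|\Hv_k|^2d\vol_{g_k}=\int_B|\Hv_\infty|^2d\vol_{g_\infty}+4\pi\big(N(p)-m(p)\big).
\]
This gives the equality in \eqref{loss}. The inequality follows from Lemma \ref{residue} if $p$ is a pole, and $N(p)=m(p)=0$ otherwise.

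Finally, by the monotonicity formula, the area of $\Xv_k$ in a ball of radius $\rho$ centred on $\Xv_k$ lies between $\pi\rho^2$ and $C\rho^2$, with $C$ independent of $k$. For $\rho\leq R$, the part of $\Xv_k$ in $B(0,R)$ is therefore covered by $C'(R/\rho)^2$ balls of radius $\rho$. So a subsequence of the images converges locally, in the Hausdorff sense, to a closed set of measure zero. If $a$ lies outside this set, we can take $a_k=a$, and the maps $\Ph_k$ are uniformly bounded for large $k$.
\end{proof}

\section{Optimality of the bound}\label{sec5}

\begin{proof}[Proof of Theorem \ref{tb}]
Since $\R^4\subset\R^n$ for $n\geq4$, we may assume that $n\leq4$.

\textbf{Step 1. A meromorphic function with odd local degrees.} Such functions are classical (see \cite{artebani}), and we recall a construction. Let $S$ be a square root of the canonical bundle of $\Sigma$, and let $q_0\in\Sigma$. For large $M$, the sections $\psi$ of $S$ with a pole of order at most $M$ at $q_0$ and no other pole form a space of dimension $M>2\mathfrak g$. The periods of $\psi^2$ are $2\mathfrak g$ homogeneous quadratic polynomials on this space, so they have a common zero $\psi\neq0$.

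Then $\psi^2=df$ for a non-constant meromorphic function $f$. As $df$ has even order everywhere, all local degrees of $f$ are odd. Choose a point $p$ where $f$ is finite and $df\neq0$, and normalise $f(p)=0$.

\textbf{Step 2. The non-isotropic cases (1) and (2).} Let $b=\theta_0-r$ if $r\geq1$, and $b=\theta_0+1$ if $r=0$. Consider
\[
d\Zv^*=\Big(\frac{1-z^{2b}}2,\ \frac{i(1+z^{2b})}2,\ z^b\Big)\frac{dz}{z^{\theta_0+1}} .
\]
We have $b\neq\theta_0$, and $2b\neq\theta_0$ because $2r\neq\theta_0$. So this form has no residue, and it defines a non-planar null curve $\Zv^*:S^2\to\C^3$. At $z=0$, this curve has a pole of order $\theta_0$ with leading coefficient parallel to $(1,i,0)$, and its third component has a pole of order $r$.

Let $\Zv=\Zv^*\circ f$. By Lemma \ref{residue}, the inversions of $\Re\Zv$ have a non-isotropic branch point at $p$, of multiplicity $\theta_0$ and second residue $r$.

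The form $d\Zv^*$ has order $-\theta_0-1$ at $0$, order $\theta_0-2b-1$ at $\infty$, and order $0$ elsewhere. In case (1), $\Zv^*$ is therefore odd, and so is $\Zv$ by Step 1. In case (2), we regard $\Zv$ as a curve in $\C^4$. In both cases Corollary \ref{approx} applies with some $q\neq p$. It gives a sequence with $\En(p)\leq4\pi(2r-\theta_0)_+$, and equality holds by Theorem \ref{ta}.

\textbf{Step 3. The isotropic case (3).} Take
\[
\Zv=(1,-i,0,0)\,f^{-\theta_0}+(0,0,1,-i)\,f^{-r}.
\]
This is a non-planar null curve in $\C^4$. By Lemma \ref{residue}, the branch point at $p$ is isotropic, of multiplicity $\theta_0$ and second residue $r$. Since $\s\Zv\Zv=0$, we have $N(p)=m(p)$. Corollary \ref{approx} then gives a sequence with $\En(p)=0$.
\end{proof}

\section{Variational Willmore spheres}\label{sec6}

\begin{proof}[Proof of Theorem \ref{tc}]
\textbf{Step 1. The conditions are sufficient.} They say that, up to a translation, $\Ps=\iota_a\circ\Re\Zv$ for an odd null curve $\Zv:S^2\to\C^3$. Apply Corollary \ref{approx} with a point $q$ that is not a branch point. Then $\Ps$ is a limit of smooth Willmore spheres, and equality holds in \eqref{loss} by Theorem \ref{ta}.

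\textbf{Step 2. The conditions are necessary.} This part is known (\cite{classification,laurain}). We include an argument that makes no use of the second residue. Let $\Ps$ be variational. Then $\Ps$ is the smooth limit, on $\C$ minus a finite set, of conformal Willmore immersions $\Ps_k$ defined on disks that exhaust $\C$.

Bryant's quartic differential $\mathscr Q_k$ of $\Ph_k$ is holomorphic and M\"obius invariant \cite{bryant}. It vanishes if $\Sigma=S^2$. In general it converges away from the concentration points, so by the maximum principle it is bounded in a fixed chart around each of them. Its pull-back by $z\mapsto x_k+\rho_kz$ is therefore $O(\rho_k^4)$ on compact sets. In all cases the quartic differential of $\Ps$ vanishes.

By Bryant's theorem \cite{bryant}, whose proof is local, a connected Willmore surface with vanishing quartic differential is minimal once a suitable point is sent to infinity. Since $\Ps$ is compact, this point lies in $\R^3$. After a translation, $\Xv=\iota_0\circ\Ps$ is thus minimal. It has polynomial growth at the finitely many points of $\Ps^{-1}(0)$, so $\partial\Xv$ is a meromorphic form on $S^2$.

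Let $c\subset\C$ be a circle avoiding the exceptional points. For large $k$, it bounds a disk on which $\Ps_k$ is a smooth Willmore immersion. Passing to the limit, we get two facts.
\begin{itemize}
\item The form $\Im(\vec J\,dz)$ of $\Ps$ has zero period along $c$. By \eqref{invflux}, the flux of $\Xv$ along $c$ vanishes.
\item The loop $\partial_z\Ps|_c$ is contractible in $\mathscr N$. By Lemma \ref{parity}, the multiplicity at every point of $\C$ is odd. So is the multiplicity $\theta_0$ at $\infty$, because $z^{\theta_0+1}\partial_z\Ps$ extends continuously to $\infty$ with values in $\mathscr N$.\qedhere
\end{itemize}
\end{proof}

\section{Appendix: inversions of minimal surfaces}

We collect the classical formulas used above. Let $\Xv$ be a conformal minimal immersion, let $\Ph=\iota_a\circ\Xv$, and translate so that $a=0$. Let $\mathscr R$ be the reflection of $\R^n$ that reverses the direction of $\Xv$. The formula for a conformal change of the ambient metric gives
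\begin{equation}\label{invH}
\Hv_{\Ph}=2\,\mathscr R(\Xv^\perp).
\end{equation}

\textbf{Energy.} By \eqref{invH} and the computation in Lemma \ref{LY},
\[
|\Hv_{\Ph}|^2d\vol_{g_{\Ph}}=\frac{4|\Xv^\perp|^2}{|\Xv|^4}\,d\vol_{g_{\Xv}}=\Delta\log|\Xv|^2\,dx .
\]
Let $\Xv=\Re\Zv$ for a null curve $\Zv$. At a pole of order $m$, we have $\rho\,\partial_\rho\log|\Xv|^2\to-2m$. Hence, for a smooth domain $B\subset\Sigma$ with no pole on its boundary,
\begin{equation}\label{invW}
\int_B|\Hv_{\Ph}|^2d\vol_{g_{\Ph}}=\int_{\partial B}\partial_\nu\log|\Xv|^2\,d\mathscr H^1+4\pi\sum_{p\in B}m(p).
\end{equation}

\textbf{Simple poles.} Let $\Zv=\Av/z+\vec Y$, with $\vec Y$ holomorphic and $\Av\neq0$ isotropic. Then
\[
\Ph=\frac{\Re(\Av\zb)+|z|^2\,\Re\vec Y}{\frac12|\Av|^2+2\s{\Re(\Av\zb)}{\Re\vec Y}+|z|^2|\Re\vec Y|^2}.
\]
This is a smooth immersion near $z=0$, and it satisfies the Willmore equation there by continuity.

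\textbf{Flux.} The following computation recovers the relation between flux and first residue from \cite{classification}. Let $n=3$, let $\nv$ be the unit normal of $\Xv$, and let $u=\s\Xv\nv$. By \eqref{invH}, $\Hv_{\Ph}=h\vec N$, where $h=2u$ and $\vec N=\nv-2u\Ph$ is a unit normal of $\Ph$. Using the Weingarten equation in \eqref{willmore}, we find
\[
\vec J=h_z\vec N-h\vec N_z-h^2\Ph_z=2(u_z\nv-u\nv_z)=2\,\Xv\times(\nv\times\nv_z).
\]
Since $\Xv$ is minimal, $\nv\times\nv_z=-i\nv_z$. Moreover $\nv\times\Xv_z=i\Xv_z$. Therefore $\vec J=2\Xv_z-2i(\Xv\times\nv)_z$, that is,
\begin{equation}\label{invflux}
\Im(\vec J\,dz)=2\,\Im(\partial\Xv)-d(\Xv\times\nv).
\end{equation}

\end{document}
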